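\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Avg}{Avg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\lgo}{\mathfrak{l}}

\begin{document}

\title{On $M$-functions of modular forms and the three circles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

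\begin{abstract}
Let $f$ be a primitive cusp form, let $\chi$ be a Dirichlet character, and write $\Lg$ for $\log L$ or for $L'/L$. Under the Generalized Riemann Hypothesis, Lebacque and Zykin found the limiting distribution of $\Lg(f\otimes\chi,s)$, $\Re s>\frac12$, as $\chi$ varies modulo a large prime. They also found the mean values of the quasi-characters of $\Lg$, both in this family and over primitive forms of large prime level. We give a short proof of these three theorems, with smaller error terms. The error in a mean value is a holomorphic function, and Hadamard's three circles theorem carries its smallness from the region of absolute convergence to all of $\Re s>\frac12$. The density comes from van der Corput's lemma, with no information on how the Hecke eigenvalues are distributed. The clause of the equidistribution theorem on indicator functions is false as printed, and we prove it in corrected form.
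\end{abstract}

\maketitle

\section{Introduction}

\subsection{A little history}
Bohr and Jessen \cite{BJ} showed that the values of $\log\zeta(s)$ on a vertical line to the right of $\frac12$ are distributed according to a continuous density. Jessen and Wintner \cite{JW} recovered this density from its Fourier transform. Ihara \cite{Ih} let a Dirichlet character vary instead of $\Im s$, and named the resulting densities $M$-functions. Under the Generalized Riemann Hypothesis (GRH), Ihara and Matsumoto \cite{IM} proved equidistribution for $\log L(s,\chi)$ and $(L'/L)(s,\chi)$ against continuous test functions of exponential growth.

Lebacque and Zykin \cite{LZ} extended this theory to modular forms. They obtain mean values over twists from the general theorem of \cite{IM}. For mean values over primitive forms they adapt its proof: each function is split into a smoothed Dirichlet series and a contour integral, the pieces are estimated separately, and the length of the series is optimized. To construct the density they prove an explicit version of the Jessen--Wintner theorem on convex curves, and apply it at the primes with large Hecke eigenvalue provided by a theorem of M.~R.~Murty \cite{Mu}. They then pass to the limit in convolution products and establish a Gaussian bound for the tails.

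Matsumoto and Umegaki \cite{MU} later constructed the density for $\log L(f,\sigma+it)$ with $t$ varying, again from an inequality of Jessen--Wintner type and Murty's theorem. For $\log L$ in weight $2$ and large prime level, Mine \cite{Mi} obtained a density, unconditional limit theorems and discrepancy bounds, using random Euler products and approximation by Dirichlet polynomials.

\subsection{Main results}
We reprove the three theorems of \cite{LZ}, keeping the notation of that paper. Let $B_k(N)$ be the set of primitive forms of even weight $k$ for $\Gamma_0(N)$, and let $\Gamma_m$ be the group of Dirichlet characters modulo $m$. Write $\Lg$ for $\log L$ or $L'/L$, and put $\ggo=\exp(\frac{iz}{2}\Lg)$. The coefficients $\lgo_z(n)$ and $c_{z,x}(n)$ are recalled in \S\ref{sec:notation}, and the harmonic weights $\omega(f)$ in \S\ref{sec:forms}.

Throughout, $0<\epsilon<\frac12$ and $R,T>0$ are fixed, and the mean values are considered in the range
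\begin{equation}\label{range}
s=\sigma+it,\qquad \sigma\ge\tfrac12+\epsilon,\qquad |t|\le T,\qquad |z|,|z'|\le R.
\end{equation}
The letter $\delta$ stands for an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\epsilon,R,T,\delta,k$, and in \S\S\ref{sec:twists}--\ref{sec:distribution} on the fixed form $f$.

\begin{theo*}[Theorem \ref{thm:twists}]
Fix $f\in B_k(N)$. Under GRH for its twists, uniformly in \eqref{range} and in primes $m\nmid N$,
\[
\frac1{|\Gamma_m|}\sum_{\chi\in\Gamma_m}\overline{\ggo(f\otimes\chi,s,z)}\,\ggo(f\otimes\chi,s,z')
=\sum_{n\ge1}\overline{\lgo_z(n)}\,\lgo_{z'}(n)n^{-2\sigma}+O(m^{-2\epsilon+\delta}).
\]
\end{theo*}

Denote the series on the right by $\tilde M_\sigma(-\bar z,z')$, and let $M_\sigma$ be the inverse Fourier transform of $z\mapsto\tilde M_\sigma(z,\bar z)$.

\begin{theo*}[Theorem \ref{thm:distribution}]
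Let $\Re s=\sigma>\frac12$, and let $\Phi$ be a Borel function on $\C$ which is continuous almost everywhere and grows at most exponentially. Under the same hypothesis, as $m\to\infty$ through the primes,
\[
\frac1{|\Gamma_m|}\sum_{\chi\in\Gamma_m}\Phi(\Lg(f\otimes\chi,s))\longrightarrow\int_\C M_\sigma(w)\Phi(w)\,|dw|.
\]
\end{theo*}

\begin{theo*}[Theorem \ref{thm:forms}]
Fix $k$. Under GRH for the functions $L(f,s)$, uniformly in \eqref{range} and in primes $N$,
\[
\sum_{f\in B_k(N)}\omega(f)\,\overline{\ggo(f,s,z)}\,\ggo(f,s,z')
=\sum_{n,n'\ge1}\frac{1}{n^{\bar s}n'^{s}}\sum_{x}\overline{c_{z,x}(n)}\,c_{z',x}(n')+O(N^{-4\epsilon/3+\delta}).
\]
\end{theo*}

The error terms in \cite{LZ} are $m^{-\epsilon/2}$ and $N^{-\epsilon/2+\delta}$. In one respect our statements have to be narrower. Besides continuous functions, \cite[Theorem 4.1]{LZ} allows the indicator function of an arbitrary bounded set or of its complement. This is false even for compact sets (Remark \ref{rem:false}). Our theorem covers the sets whose boundary has measure zero.

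Both mean value theorems follow from one observation. The difference between the average and its expected value extends to a holomorphic function on $\Re w>\frac12$. Let $q$ be the modulus or the level. Far to the right this function is $O(q^{-1+\delta})$, by termwise averaging of absolutely convergent series. On compact sets it is $O(q^\delta)$, by GRH. The three circles theorem then gives a power saving at every point in between. No $L$-function is approximated by a truncated or smoothed sum, and no contour is moved. For the density we show that \emph{every} unramified Euler factor of $\tilde M_\sigma$ decays like a fixed power of $|z|$. This removes the need for convex curves, Murty's theorem and tail estimates.

Several ideas here are borrowed. Lemma \ref{lem:littlewood} is Littlewood's argument \cite[Theorem 14.2]{Ti2}. Heath-Brown \cite{HB1,HB2} uses convexity to move bounds for moments of an error term away from the region of absolute convergence. Zykin \cite{Zy} uses Vitali's theorem and GRH to extend a limit formula for Dedekind zeta functions to $\Re s>\frac12$. The use of the Sato--Tate measure in \S\ref{sec:coefficients} is as in \cite{CM}. The passage from quasi-characters to general test functions follows \cite{IM}, and the idea of bounding a few Euler factors of the Fourier transform is that of \cite{JW}. We have not found Proposition \ref{prop:main} or Lemma \ref{lem:local} in the literature. No result of \cite{LZ} or \cite{IM} is used. The facts we quote about modular forms are Deligne's bound, the convexity bound for forms and their twists, and (in \S\ref{sec:forms} only) Petersson's formula.

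The interpolation argument is in \S\ref{sec:notation}. It is applied to twists in \S\ref{sec:twists}, and equidistribution is deduced in \S\ref{sec:distribution}. Primitive forms are treated in \S\ref{sec:forms}, and \S\ref{sec:questions} contains some closing comments.

\section{Notation and lemmas}\label{sec:notation}

This section concerns arbitrary Euler products of degree two. Nothing in it depends on the family that is averaged later.

\subsection{The \texorpdfstring{$\ggo$}{g}-functions}
Consider
\begin{equation}\label{euler}
L(s)=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1},\qquad |\alpha_p|,|\beta_p|\le1.
\end{equation}
For $\Re s>1$ we have $\Lg(s)=\sum_p\fg_p(p^{-s})$, where $\fg_p(x)$ equals
\[
-\log(1-\alpha_px)-\log(1-\beta_px)
\qquad\text{or}\qquad
-\log p\,\Big(\frac{\alpha_px}{1-\alpha_px}+\frac{\beta_px}{1-\beta_px}\Big)
\]
according as $\Lg=\log L$ or $\Lg=L'/L$. In both cases
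\begin{equation}\label{fbound}
|\fg_p(x)|\le\frac{3|x|\log p}{1-|x|}\qquad(|x|<1).
\end{equation}
Put $\ggo(s,z)=\exp(\frac{iz}2\Lg(s))$, and let $\lgo_z$ be the multiplicative function determined by
\[
\exp\Big(\frac{iz}2\fg_p(x)\Big)=\sum_{r\ge0}\lgo_z(p^r)x^r.
\]
Each $\lgo_z(n)$ is a polynomial in $z$.

\begin{lemma}\label{lem:coefficients}
For $|z|\le R$ we have $\lgo_z(n)\ll n^\delta$, uniformly over all products \eqref{euler}. In particular $\ggo(s,z)=\sum_n\lgo_z(n)n^{-s}$, with absolute convergence, for $\Re s>1$.
\end{lemma}

\begin{proof}
By \eqref{fbound} and Cauchy's inequality on the circle $|x|=p^{-\delta/2}$,
\[
|\lgo_z(p^r)|\le C_p\,p^{r\delta/2},\qquad C_p=\exp\Big(\frac{3R\log p}{2(p^{\delta/2}-1)}\Big).
\]
Since $C_p\to1$, we have $C_p\le p^{\delta/2}$ for all but finitely many $p$. Now multiply over $p\mid n$.
\end{proof}

For $f\in B_k(N)$ write $L(f,s)=\sum_n\eta_f(n)n^{-s}$, normalized so that the critical line is $\Re s=\frac12$. The $\eta_f(n)$ are real. By Deligne's theorem $L(f,s)$ has the form \eqref{euler}, and $\alpha_p,\beta_p=e^{\pm i\theta_p}$ for $p\nmid N$. We write $\Lg(f,s)$ and $\ggo(f,s,z)$ for the associated functions, and likewise for twists.

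We shall use the convexity bound \cite[\S\S5.2, 5.11]{IK} in a weak form. If $g$ is a primitive cusp form of weight $k$, level $Q$ and any nebentypus, then $L(g,s)$ is entire and
\begin{equation}\label{convexity}
L(g,s)\ll_k Q^{1/2}(1+|s|)\qquad(\Re s\ge\tfrac12).
\end{equation}

\subsection{The coefficients \texorpdfstring{$c_{z,x}(n)$}{c}}\label{sec:coefficients}
These are needed only in \S\ref{sec:forms}. The number $\lgo_z(p^r)$ is a symmetric homogeneous polynomial of degree $r$ in $\alpha_p,\beta_p$. When $\alpha_p,\beta_p=e^{\pm i\theta}$, it therefore has a unique expansion
\[
\lgo_z(p^r)=\sum_{\substack{0\le a\le r\\ a\equiv r\ (2)}}c_{z,p^a}(p^r)\,U_a(\theta),
\qquad U_a(\theta)=\frac{\sin(a+1)\theta}{\sin\theta},
\]
with coefficients independent of $\theta$. Let $J(n)$ be the set of divisors $x$ of $n$ such that $n/x$ is a square. For $x\in J(n)$ put $c_{z,x}(n)=\prod_{p\mid n}c_{z,p^{v_p(x)}}(p^{v_p(n)})$, and for other $x$ put $c_{z,x}(n)=0$. By uniqueness, these are the coefficients computed in \cite[\S2.2]{LZ}. Since $\eta_f(p^a)=U_a(\theta_p)$ for $p\nmid N$, the coefficients of $\ggo(f,s,z)$ satisfy
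\begin{equation}\label{expansion}
\lgo_z(n)=\sum_{x\in J(n)}c_{z,x}(n)\eta_f(x)\qquad\text{if }(n,N)=1.
\end{equation}
The $U_a$ are orthonormal for the probability measure $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. Hence $|c_{z,p^a}(p^r)|\le\max_\theta|\lgo_z(p^r)|$, and the uniformity in Lemma \ref{lem:coefficients} gives
\begin{equation}\label{cbound}
c_{z,x}(n)\ll n^\delta\qquad(|z|\le R).
\end{equation}

\subsection{Three circles}\label{sec:circles}
Let $\calH$ be the half-plane $\Re w>\frac12$. The next lemma will be used twice.

\begin{lemma}\label{lem:circles}
Let $b>\frac12+\epsilon$ and $0<\kappa<\epsilon/(b-\frac12)$, and let $K$ be a compact subset of $\{\Re w\ge\frac12+\epsilon\}$. There is a compact set $K'\subset\calH$ with the following property. If $F$ is holomorphic on $\calH$, with $|F|\le U$ on $K'$ and $|F|\le V\le U$ for $\Re w\ge b$, then $|F|\le U^{1-\kappa}V^\kappa$ on $K$.
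\end{lemma}

\begin{proof}
Choose $\frac12<a<c<\frac12+\epsilon$ with $(c-a)/(b-a)>\kappa$. For large real $X$, take the closed discs with centre $X$ and radii $X-b<X-c<X-a$. The first lies in $\Re w\ge b$, the second contains $K$, and the third will be $K'$. By Hadamard's theorem \cite[\S5.3]{Ti1}, the logarithm of the maximum of $|F|$ on such a disc is a convex function of the logarithm of the radius. So on $K$ we have $|F|\le U(V/U)^{\kappa_X}$, where
\[
\kappa_X=\log\frac{X-a}{X-c}\Big/\log\frac{X-a}{X-b}\longrightarrow\frac{c-a}{b-a}\qquad(X\to\infty).
\]
It remains to fix $X$ so large that $\kappa_X\ge\kappa$.
\end{proof}

Now let $q$ run through a set of primes. For each $q$ let $\calF_q$ be a finite family of products \eqref{euler}, and let $\Avg$ denote a sum over $\calF_q$ with non-negative weights of total mass $O(1)$. For the rest of this section we assume:
\begin{itemize}
\item[(H)] every $L\in\calF_q$ continues to a holomorphic function without zeros on $\calH$, and satisfies $L(s)\ll q(1+|s|)$ there, uniformly in $L$ and $q$.
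\end{itemize}
Then $\Lg$ and $\ggo$ are holomorphic on $\calH$ as well.

\begin{lemma}\label{lem:littlewood}
On each compact set $K\subset\calH$ we have $\ggo(s,z)\ll_K q^\delta$, uniformly for $L\in\calF_q$ and $|z|\le R$.
\end{lemma}

\begin{proof}
By \eqref{fbound}, $\log L$ and $L'/L$ are $O(1)$ for $\Re s\ge2$. Any compact subset of $\calH$ lies in the interior of a closed disc in $\calH$ with real centre $X\ge2$. On this disc $\Re\log L\le O(\log q)$ by (H). The Borel--Carath\'eodory inequality \cite[\S5.5]{Ti1} therefore gives $\log L\ll\log q$ on compact subsets of $\calH$, and Cauchy's inequality gives the same for $L'/L$. Lemma \ref{lem:circles}, with $b=2$ and with $\epsilon$ small in terms of $K$, improves this to $\Lg\ll(\log q)^{1-\kappa}$ on $K$ for some $\kappa>0$. Finally $|\ggo|\le\exp(R|\Lg|/2)$.
\end{proof}

Put $A_q(n,n')=\Avg\overline{\lgo_z(n)}\,\lgo_{z'}(n')$.

\begin{prop}\label{prop:main}
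Let $b\ge1$, and let $A(n,n')$ be numbers depending on $z,z'$ but not on $q$. Suppose that, uniformly for $|z|,|z'|\le R$,
\begin{align}
\sum_{n,n'}|A(n,n')|\,(nn')^{-\rho}&\ll_\rho1&&\text{for each }\rho>\tfrac12,\label{hyp1}\\
\sum_{n,n'}|A_q(n,n')-A(n,n')|\,(nn')^{-\rho}&\ll_\rho q^{-1+\delta}&&\text{for each }\rho>b.\label{hyp2}
\end{align}
Then, uniformly in \eqref{range},
\[
\Avg\overline{\ggo(s,z)}\,\ggo(s,z')=\sum_{n,n'}A(n,n')\,n^{-\bar s}n'^{-s}+O\big(q^{-\epsilon/(b-1/2)+\delta}\big).
\]
\end{prop}

\begin{proof}
The quantity to be estimated is $F(\sigma)$, where
\[
F(w)=\Avg\overline{\ggo(\bar w+it,z)}\,\ggo(w+it,z')-\sum_{n,n'}A(n,n')(n/n')^{it}(nn')^{-w}.
\]
This function is holomorphic on $\calH$. By Lemma \ref{lem:littlewood} and \eqref{hyp1}, it is $O(q^\delta)$ on each compact subset of $\calH$. For $\Re w\ge b+\delta$ we may multiply out the absolutely convergent Dirichlet series, and \eqref{hyp2} gives
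\[
F(w)=\sum_{n,n'}\big(A_q(n,n')-A(n,n')\big)(n/n')^{it}(nn')^{-w}\ll q^{-1+\delta}.
\]
Both bounds are uniform in $t,z,z'$. The second settles the case $\sigma\ge b+\delta$. On the segment $K=[\frac12+\epsilon,b+\delta]$, Lemma \ref{lem:circles} yields $F\ll q^{\delta-\kappa}$ for any positive $\kappa<\epsilon/(b+\delta-\frac12)$. As $\delta$ is arbitrary, the result follows.
\end{proof}

\section{Averages over twists}\label{sec:twists}

\subsection{The family}
Fix $f\in B_k(N)$, and let $\lgo_z(n)$ be the coefficients of $\ggo(f,s,z)$. For a prime $m\nmid N$ and $\chi\in\Gamma_m$, the series $L(f\otimes\chi,s)=\sum_n\eta_f(n)\chi(n)n^{-s}$ is the product \eqref{euler} with parameters $\chi(p)\alpha_p$ and $\chi(p)\beta_p$. So $\ggo(f\otimes\chi,s,z)$ has coefficients $\chi(n)\lgo_z(n)$. We give each character the weight $1/|\Gamma_m|$.

If $\chi$ is not principal, then $f\otimes\chi$ is a primitive form of level $Nm^2$ \cite[Proposition 14.20]{IK}. If $\chi$ is principal, then $L(f\otimes\chi,s)$ is $L(f,s)$ with the Euler factor at $m$ removed. Thus GRH for these functions, together with \eqref{convexity}, gives (H) with $q=m$.

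\subsection{The function \texorpdfstring{$\tilde M$}{M-tilde}}
For $\sigma>\frac12$ put
\[
\tilde M_\sigma(z_1,z_2)=\sum_{n\ge1}\lgo_{z_1}(n)\lgo_{z_2}(n)n^{-2\sigma}.
\]
By Lemma \ref{lem:coefficients} the series converges absolutely and is entire in $z_1,z_2$. Each $\fg_p$ has real Taylor coefficients, so $\overline{\lgo_z(n)}=\lgo_{-\bar z}(n)$.

\begin{theo}\label{thm:twists}
Suppose that GRH holds for the functions $L(f\otimes\chi,s)$. Uniformly in \eqref{range} and in primes $m\nmid N$,
\[
\Avg_{\chi\in\Gamma_m}\overline{\ggo(f\otimes\chi,s,z)}\,\ggo(f\otimes\chi,s,z')
=\sum_{n\ge1}\overline{\lgo_z(n)}\,\lgo_{z'}(n)n^{-2\sigma}+O(m^{-2\epsilon+\delta}).
\]
The same is true if the sum is restricted to $(n,m)=1$.
\end{theo}

\begin{proof}
Take $A(n,n)=\overline{\lgo_z(n)}\lgo_{z'}(n)$, and $A(n,n')=0$ for $n\ne n'$. Lemma \ref{lem:coefficients} gives \eqref{hyp1}. By orthogonality of characters, $A_m(n,n')$ equals $\overline{\lgo_z(n)}\lgo_{z'}(n')$ if $n\equiv n'\not\equiv0\pmod m$, and vanishes otherwise. It can differ from $A(n,n')$ only when $n=n'=jm$ or $|n-n'|=jm$, for some $j\ge1$. For $\rho>1$ and $\delta<\rho-1$, the sum in \eqref{hyp2} is therefore
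\[
\ll\sum_{j\ge1}(jm)^{-2(\rho-\delta)}+\sum_{n,j\ge1}(n\cdot jm)^{-(\rho-\delta)}\ll m^{-1}.
\]
Now apply Proposition \ref{prop:main} with $b=1$. For the last assertion, the terms with $m\mid n$ contribute $\ll\sum_j(jm)^{-1-\epsilon}\ll m^{-1}$.
\end{proof}

The quasi-characters of $\C$ are the functions $\psi_{z_1,z_2}(w)=\exp(\frac i2(z_1\bar w+z_2w))$. Since $\psi_{z_1,z_2}(\Lg(s))=\overline{\ggo(s,-\bar z_1)}\,\ggo(s,z_2)$, the theorem has the following consequence.

\begin{coro}\label{cor:quasi}
Under the same hypothesis, for $\Re s=\sigma>\frac12$ and all $z_1,z_2\in\C$,
\[
\lim_{m\to\infty}\Avg_{\chi\in\Gamma_m}\psi_{z_1,z_2}(\Lg(f\otimes\chi,s))=\tilde M_\sigma(z_1,z_2).
\]
\end{coro}

\section{The distribution of values for twists}\label{sec:distribution}

We keep $f$ fixed and also fix $s$, with $\Re s=\sigma>\frac12$. Implied constants may now depend on $s$. Write $|dw|$ for Lebesgue measure on $\C$ divided by $2\pi$, and set
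\[
\tilde M_\sigma(z)=\tilde M_\sigma(z,\bar z),\qquad
M_\sigma(w)=\int_\C\tilde M_\sigma(z)\,e^{-i\Re(z\bar w)}\,|dz|.
\]
Proposition \ref{prop:density} below shows that this integral converges.

\begin{theo}\label{thm:distribution}
Suppose that GRH holds for the functions $L(f\otimes\chi,s)$. Let $\Phi\colon\C\to\C$ be a Borel function, continuous almost everywhere, with $\Phi(w)\ll e^{a|w|}$ for some $a>0$. Then, as $m\to\infty$ through the primes,
\begin{equation}\label{limit}
\Avg_{\chi\in\Gamma_m}\Phi(\Lg(f\otimes\chi,s))\longrightarrow\int_\C M_\sigma(w)\Phi(w)\,|dw|.
\end{equation}
In particular \eqref{limit} holds for continuous functions of at most exponential growth, and for the indicator function of any Borel set, bounded or not, whose boundary has measure zero.
\end{theo}

We first study $\tilde M_\sigma$ one prime at a time. GRH is not needed until \S\ref{sec:proof}.

\subsection{The local factors}
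The series for $\tilde M_\sigma(z)$ converges absolutely and has multiplicative terms. Hence $\tilde M_\sigma(z)=\prod_p\tilde M_{\sigma,p}(z)$, where
\begin{equation}\label{local}
\tilde M_{\sigma,p}(z)=\sum_{r\ge0}\overline{\lgo_{-\bar z}(p^r)}\,\lgo_{\bar z}(p^r)p^{-2r\sigma}
=\frac1{2\pi}\int_0^{2\pi}\exp\big(i\Re(\bar z\,\fg_p(p^{-\sigma}e^{i\theta}))\big)\,d\theta.
\end{equation}
The second equality is Parseval's identity. It shows that $\tilde M_{\sigma,p}$ is the characteristic function of a probability measure on $\C$, so that $|\tilde M_{\sigma,p}|\le1$.

Recall van der Corput's lemma \cite[Ch.~VIII, \S1.2, Proposition 2]{St}. If $h$ is real and smooth on an interval $I$, and $|h^{(j)}|\ge c>0$ on $I$ for some $j\ge2$, then $\int_Ie^{i\lambda h(\theta)}d\theta\ll_j(c\lambda)^{-1/j}$ for $\lambda>0$.

\begin{lemma}\label{lem:local}
For every prime $p\nmid N$ we have $\tilde M_{\sigma,p}(z)\ll_p|z|^{-1/14}$ for $|z|\ge1$.
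\end{lemma}

\begin{proof}
Put $u(x)=\fg_p(p^{-\sigma}x)$ and $z=|z|e^{i\tau}$. The phase in \eqref{local} is $|z|h_\tau(\theta)$, where $h_\tau(\theta)=\Re(e^{-i\tau}u(e^{i\theta}))$.

The coefficients of $x$ and $x^2$ in $u$ are non-zero multiples of $\alpha_p+\beta_p$ and of $\alpha_p^2+\beta_p^2=(\alpha_p+\beta_p)^2-2$. They cannot both vanish, so $u$ is not constant. By the maximum principle for harmonic functions, $h_\tau$ is not constant either. Being periodic, it satisfies $h_\tau''\not\equiv0$.

The function $v=(x\frac{d}{dx})^2u$ is the sum, over $\gamma=\alpha_pp^{-\sigma}$ and $\gamma=\beta_pp^{-\sigma}$, of
\[
\frac{\gamma x}{(1-\gamma x)^2}\qquad\text{or}\qquad-\log p\,\frac{\gamma x(1+\gamma x)}{(1-\gamma x)^3}.
\]
So $v$ is rational of degree at most $6$, with real coefficients, and
\[
-2h_\tau''(\theta)=e^{-i\tau}v(x)+e^{i\tau}v(1/x)\qquad\text{at }x=e^{i\theta}.
\]
The right side is a non-zero rational function of degree at most $12$, so its zeros have order at most $12$. Thus at each point $(\tau,\theta)$ we have $h_\tau^{(j)}(\theta)\ne0$ for some $j$ with $2\le j\le14$.

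By compactness, $[0,2\pi]^2$ can be cut into finitely many squares, on each of which one of these derivatives is bounded away from zero. Van der Corput's lemma, applied in each square, gives the bound uniformly in $\tau$.
\end{proof}

\subsection{The density}
We use L\'evy's continuity theorem in the following form. If the characteristic functions of a sequence of probability measures on $\C$ converge pointwise to a continuous function, then the measures converge weakly to a probability measure with that characteristic function.

\begin{prop}\label{prop:density}
We have $\tilde M_\sigma(z)\ll_r(1+|z|)^{-r}$ for every $r\ge1$. The function $M_\sigma$ is smooth, and $M_\sigma(w)|dw|$ is a probability measure with characteristic function $\tilde M_\sigma(z)$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:local} at any $\lceil14r\rceil$ primes not dividing $N$, and $|\tilde M_{\sigma,p}|\le1$ at all the others. This proves the decay, and hence the smoothness of $M_\sigma$. The partial products of $\prod_p\tilde M_{\sigma,p}$ are characteristic functions and their limit is continuous, so $\tilde M_\sigma$ is a characteristic function too. By Fourier inversion the corresponding measure is $M_\sigma(w)|dw|$.
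\end{proof}

\subsection{Proof of Theorem \ref{thm:distribution}}\label{sec:proof}
Let $\mu=M_\sigma(w)|dw|$, and let $\mu_m$ be the distribution of $\Lg(f\otimes\chi,s)$ for $\chi$ uniform in $\Gamma_m$. We apply Corollary \ref{cor:quasi} twice.

First, $\psi_{z,\bar z}(w)=e^{i\Re(z\bar w)}$. So the characteristic function of $\mu_m$ tends to that of $\mu$, and $\mu_m\to\mu$ weakly. Consequently $\int\Psi\,d\mu_m\to\int\Psi\,d\mu$ for every bounded Borel function $\Psi$ that is continuous $\mu$-almost everywhere \cite[Theorem 2.7]{Bi}. Since $\mu$ has a density, continuity almost everywhere for Lebesgue measure is enough.

Second, $\psi_{-i\zeta,-i\bar\zeta}(w)=e^{\Re(\zeta\bar w)}$. So $\int e^{\Re(\zeta\bar w)}d\mu_m$ is bounded in $m$ for each $\zeta\in\C$. As
\[
|\Phi(w)|^2\ll e^{2a|w|}\le\sum_{\zeta\in\{\pm4a,\,\pm4ai\}}e^{\Re(\zeta\bar w)},
\]
there is a constant $C$ with $\int|\Phi|^2d\mu_m\le C$ for all $m$.

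We may assume that $\Phi$ is real. Put $\Phi_Y=\max(-Y,\min(\Phi,Y))$. The first step applies to $\Phi_Y$ and to $\Phi_Y^2$. From the latter we get $\int\Phi^2d\mu\le C$ by monotone convergence. Since $|\Phi-\Phi_Y|\le\Phi^2/Y$, the former gives
\[
\limsup_{m\to\infty}\Big|\int\Phi\,d\mu_m-\int\Phi\,d\mu\Big|\le\frac{2C}Y.
\]
Letting $Y\to\infty$ proves \eqref{limit}.\qed

\begin{remark}\label{rem:false}
Formula \eqref{limit} fails for the indicator functions of some compact sets. The numbers $\Lg(f\otimes\chi,s)$, for all $m$ and $\chi$, form a countable set. They therefore lie in an open set $W$ with $\mu(W)<\frac14$. Take a closed disc $D$ with $\mu(D)>\frac12$, and let $\Phi$ be the indicator function of $D\setminus W$. The left side of \eqref{limit} is $0$ for every $m$, while the right side exceeds $\frac14$. Matsumoto had already noticed that the proof of the corresponding lemma in \cite{IM} does not cover all compact sets; see \cite[Remark 4.5]{Mi}.
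\end{remark}

\section{Averages over primitive forms}\label{sec:forms}

Now fix $k$ and let the level $N$ run through the primes. Give $f\in B_k(N)$ the harmonic weight
\[
\omega(f)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)_N},
\]
where $(f,f)_N$ is the integral of $|f|^2y^{k-2}\,dx\,dy$ over a fundamental domain for $\Gamma_0(N)$. Petersson's formula for newforms \cite[Lemma 2.5 and Corollary 2.10]{ILS} gives, for $N\nmid xy$,
\begin{equation}\label{petersson}
\sum_{f\in B_k(N)}\omega(f)\eta_f(x)\eta_f(y)=\mathbf 1_{x=y}+O\big((xy)^{1/4+\delta}N^{-1+\delta}\big).
\end{equation}
Put
\[
A(n,n')=\sum_{x\in J(n)\cap J(n')}\overline{c_{z,x}(n)}\,c_{z',x}(n').
\]

\begin{theo}\label{thm:forms}
The series $\sum_{n,n'}A(n,n')n^{-\bar s}n'^{-s}$ converges absolutely and uniformly in \eqref{range}. If GRH holds for the functions $L(f,s)$, then uniformly in \eqref{range} and in primes $N$,
\[
\sum_{f\in B_k(N)}\omega(f)\,\overline{\ggo(f,s,z)}\,\ggo(f,s,z')
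=\sum_{n,n'\ge1}A(n,n')\,n^{-\bar s}n'^{-s}+O(N^{-4\epsilon/3+\delta}).
\]
The same is true if the sum on the right is restricted to $(nn',N)=1$.
\end{theo}

\begin{proof}
We use freely that an integer $j$ has $O(j^\delta)$ divisors. By \eqref{cbound} we have $A(n,n')\ll(nn')^\delta$. Also $J(n)\cap J(n')$ is empty unless $nn'$ is a square, say $nn'=j^2$. The sum in \eqref{hyp1} is thus $\ll\sum_jj^{-2\rho+\delta}$. This proves \eqref{hyp1} and the first assertion. The terms with $N\mid nn'$ have $N\mid j$, so they contribute $O(N^{-1})$ in the range \eqref{range}. The last assertion therefore follows from the second.

The weights have total mass $O(1)$, by \eqref{petersson} with $x=y=1$. GRH and \eqref{convexity} give (H) with $q=N$. It remains to check \eqref{hyp2}.

If $N\nmid nn'$, then \eqref{expansion}, \eqref{cbound} and \eqref{petersson} show that
\[
A_N(n,n')-A(n,n')\ll(nn')^{1/4+\delta}N^{-1+\delta}.
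\]
If $N\mid nn'$, we use only that both terms are $O((nn')^\delta)$, which for $A_N$ follows from Lemma \ref{lem:coefficients}. Group the pairs $(n,n')$ by their product $j$. For $\rho>\frac54$ and small $\delta$, the sum in \eqref{hyp2} is
\[
\ll N^{-1+\delta}\sum_{j\ge1}j^{-\rho+1/4+\delta}+\sum_{N\mid j}j^{-\rho+\delta}\ll N^{-1+\delta}.
\]
Proposition \ref{prop:main} with $b=\frac54$ finishes the proof.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

\begin{remark}
GRH enters only through the absence of zeros in (H). Suppose instead that the functions of the family have no zeros for $\Re s>\sigma_0$, where $\frac12\le\sigma_0<1$. Replacing $\frac12$ by $\sigma_0$ in \S\ref{sec:circles} gives all three limit formulas for $\Re s>\sigma_0$.
\end{remark}

\begin{question}
Does the same method give an unconditional form of Theorem \ref{thm:distribution} for bounded $\Phi$?
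\end{question}

Lemmas \ref{lem:circles} and \ref{lem:littlewood} look at the $L$-functions only on a bounded part of the plane. Discarding a proportion $O(q^{-c})$ of the family changes the sum in \eqref{hyp2} by $O(q^{-c})$. A zero density estimate with a power saving should therefore be able to replace GRH. We have not carried this out.

\begin{question}
What are the best exponents in Theorems \ref{thm:twists} and \ref{thm:forms}?
\end{question}

Proposition \ref{prop:main} uses the functional equation only through \eqref{convexity}, and it uses no cancellation among the off-diagonal terms. We do not know whether $2\epsilon$ and $4\epsilon/3$ are optimal.

\end{document}
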